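\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{set}[lem]{Setting}
\newtheorem{notation}[lem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\title[Morita reductions of skew group algebras]{Morita reductions of skew
group algebras of path algebras: arbitrary fields and non-linear actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on the path algebra of a finite quiver $Q$.
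Le Meur gave formulas for decomposing the elements of the Morita reduced
skew group algebra along paths, assuming that the field is algebraically
closed, that $|G|$ is invertible and that the action is graded. This
article proves such formulas over every field and in every
characteristic, and finds the quiver and minimal relations in the
modular case. It then turns to actions which are not graded. Under the
first two assumptions, and if the oriented cycles of $Q$ are pairwise
disjoint, every action has the same skew group algebra as a graded one.
This is so even though an involution need not be linearisable. The same
example gives a non-linearisable action of a group of order $8$ on the
free associative algebra of rank $4$, which answers the linearisation
question for finite groups acting on free associative algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field, $Q$ a finite quiver and $G$ a finite group acting on
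$kQ$ by algebra automorphisms. The skew group algebra $\Lambda=kQ*G$ is
well understood under three hypotheses:
\begin{itemize}
\item[(H1)] $k$ is algebraically closed;
\item[(H2)] $|G|$ is invertible in $k$;
\item[(H3)] $G$ stabilises the set of vertices and the span of the arrows.
\end{itemize}
In this case $\Lambda$ is Morita equivalent to the path algebra of a
quiver $Q_G$, described by Reiten and Riedtmann \cite{RR} for cyclic
groups and by Demonet \cite{De} in general. To transport relations or
potentials to $Q_G$, one has to write the elements of the reduced algebra
$e\Lambda e$ in terms of paths. This was done for certain abelian groups
in \cite{AP,GP}, for all abelian groups in \cite{GPP}, and for all
groups by Le Meur \cite{LM}, who obtains the coefficient of a path by
pairing with a dual intertwiner.

Less is known without (H2). Li \cite{Li} studied modular skew group
algebras of finite dimensional algebras, in particular when a Sylow
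subgroup acts freely on the vertices. Chen and Wang \cite{CW1,CW2}
treated actions by quiver automorphisms, and related certain actions of
cyclic $p$-groups in characteristic $p$ to the algebras of Geiss, Leclerc
and Schr\"oer.

The first result of this article removes (H1) and (H2) from the main
theorem of \cite{LM}. The idea of pairing with dual paths is kept, but
the pairing now takes its values in the basic algebra of the stabilisers.
Over a splitting field, this also gives the quiver and the minimal
relations of $e\Lambda e$. The resulting normal form extends to all
actions if $Q$ is acyclic, so that no hypothesis remains for finite
dimensional path algebras.

When $Q$ has oriented cycles, the obvious way to remove (H3) would be to
conjugate the action to one which satisfies it. For one vertex, this is
the linearisation question for free associative algebras. Cohn \cite{Co}
answered it positively in rank two and characteristic zero. Naurazbekova
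and Umirbaev \cite{NU} recently found counterexamples for free metabelian
algebras, and they record the question for free associative algebras as
open. It is shown here that the answer is negative in every rank at least
four, and that even an involution of a path algebra may fail to be
linearisable. As in the commutative examples of \cite{Sc,MP,FM}, the
action comes from a non-trivial equivariant vector bundle. Here the bundle
is built from a non-free projective module of the kind found by Ojanguren
and Sridharan \cite{OS} and by Stafford \cite{St}. The point is that the
group acts diagonally on the two coordinates of the base, so that one of
them can multiply on the left and the other on the right.

Nevertheless, under (H1) and (H2), hypothesis (H3) can be removed from the
description of $\Lambda$ whenever the oriented cycles of $Q$ are pairwise
disjoint. Examples show that neither (H1) nor (H2) can be dropped from
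this last statement. Whether it holds for all quivers is not decided here.

\section{Definitions and main results}

\begin{set}\label{set}
The field $k$, the finite quiver $Q$, the finite group $G$ and its action
on $kQ$ by $k$-algebra automorphisms are arbitrary. Denote by $S$ the span
of the vertex idempotents $e_i$, by $M$ the span of the arrows and by $J$
the ideal generated by $M$. Paths are composed from left to right, so that
$p=e_{s(p)}\,p\,e_{t(p)}$. In $\Lambda=kQ*G$ one has $gu={}^gu\,g$ for
$g\in G$ and $u\in kQ$.

The action is \emph{graded} if $S$ and $M$ are stable. It is
\emph{linearisable} if it is conjugate in $\mathrm{Aut}(kQ)$ to a graded
action.
\end{set}

Until Subsection~\ref{sub:nongraded} the action is graded. Then
$\Lambda=\bigoplus_n\Lambda_n$, with $\Lambda_n=M^{\otimes_Sn}*G$, is the
tensor algebra of $\Lambda_1$ over $\Lambda_0=S*G$.

\subsection{The quiver of the Morita reduction}

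\begin{notation}
Consider the pairs $\lambda=(i,U)$, where $i$ runs through representatives
of the orbits of vertices and $U$ through the simple left modules, up to
isomorphism, of the stabiliser $G_i$.
\begin{itemize}
\item For each $i$, choose orthogonal primitive idempotents
$\varepsilon_U\in kG_i$ such that $kG_i\varepsilon_U$ is the projective
cover of $U$.
\item Put $e_\lambda=e_i\varepsilon_U$, $e=\sum_\lambda e_\lambda$ and
$B=e\Lambda_0e$.
\item For $\mu=(j,V)$, let $L_\mu=kG\otimes_{kG_j}V$ be the top of
$\Lambda_0e_\mu$, and let $D_\mu$ be the division algebra
$e_\mu Be_\mu/\rad(e_\mu Be_\mu)\simeq\End(L_\mu)^{\mathrm{op}}$.
\item As in \cite{LM}, let $M(i,j;V)$ be the $kG_i$-module
\[
e_i(M\otimes_SL_\mu)=\bigoplus_{g\in[G/G_j]}e_iMe_{g\cdot j}\otimes_k gV .
\]
\end{itemize}
\end{notation}

Since $e_i\Lambda_0e_i\simeq kG_i$ and $ge_ig^{-1}=e_{g\cdot i}$, one has
$\Lambda_0e\Lambda_0=\Lambda_0$. Hence $e\Lambda e$ is Morita equivalent
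to $\Lambda$, and $B$ is the product of the basic algebras of the $kG_i$.

\begin{defn}\label{def:QG}
The vertices of $Q_G$ are the pairs above. The arrows from $\lambda=(i,U)$
to $\mu=(j,V)$ are elements of $e_\lambda\Lambda_1e_\mu$, chosen so that
they map to a basis over $D_\mu$ under the natural surjection
\[
e_\lambda\Lambda_1e_\mu\longrightarrow
e_\lambda\Lambda_1\otimes_{\Lambda_0}L_\mu
=\varepsilon_UM(i,j;V)\simeq\Hom_{kG_i}(kG_i\varepsilon_U,M(i,j;V)).
\]
\end{defn}

The number of these arrows is
$[M(i,j;V):U]\cdot\dim_kD_\lambda/\dim_kD_\mu$, where the bracket is the
Jordan--H\"older multiplicity. Under (H1) and (H2), $Q_G$ is Demonet's
quiver. A path of $Q_G$ is identified with the product of its arrows in
$e\Lambda e$, and the trivial path at $\lambda$ with $e_\lambda$.

\subsection{Dual paths and their pairing with paths}

The group $G$ acts on $M^*=\Hom_k(M,k)$. View the basis $(a^*)$ dual to the
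arrows of $Q$ as the set of arrows of the opposite quiver, and put
$p^*=a_n^*\cdots a_1^*$ for a path $p=a_1\cdots a_n$. Let
$\Lambda^\vee=T_S(M^*)*G$. Define a $k$-bilinear pairing
$\Lambda^\vee\times\Lambda\to\Lambda_0$ by
\begin{equation}\label{eq:pairing}
\langle g\,p^*,\,p'\,h\rangle=\delta_{p,p'}\;g\,e_{t(p)}\,h
\qquad(g,h\in G;\ p,p'\text{ paths of }Q).
\end{equation}

\begin{prop}\label{prop:dual}
For every arrow $\alpha$ of $Q_G$ there is a unique
$\alpha^\vee\in\Lambda_1^\vee e$ such that
$\langle\alpha^\vee,\beta\rangle=\delta_{\alpha,\beta}\,e_{t(\alpha)}$ for
all arrows $\beta$ of $Q_G$. It lies in
$e_{t(\alpha)}\Lambda_1^\vee e_{s(\alpha)}$.
\end{prop}

For a path $\gamma=\alpha_1\cdots\alpha_n$ of $Q_G$, put
$\gamma^\vee=\alpha_n^\vee\cdots\alpha_1^\vee$. Put also
$e_\lambda^\vee=e_\lambda$.

\subsection{The decomposition formula}

\begin{thm}\label{thm:formula}
Consider a graded action of any finite group, over any field.
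\begin{enumerate}
\item Every $\theta\in e\Lambda e$ is uniquely a finite sum
$\sum_\gamma\gamma\,b_\gamma$, where $\gamma$ runs through the paths of
$Q_G$ and $b_\gamma\in e_{t(\gamma)}B$. Explicitly,
\begin{equation}\label{eq:formula}
\theta=\sum_\gamma\gamma\,\langle\gamma^\vee,\theta\rangle .
\end{equation}
\item The algebra $e\Lambda e$ is obtained from $B$ by adjoining the
arrows $\alpha$ of $Q_G$, subject only to the relations
\[
\alpha=e_{s(\alpha)}\,\alpha\,e_{t(\alpha)},\qquad
b\,\alpha=\sum_\beta\beta\,\langle\beta^\vee,b\alpha\rangle\quad(b\in B).
\]
\end{enumerate}
\end{thm}

Under (H1) and (H2) one has $B=\prod_\lambda ke_\lambda$. The theorem then
says that $e\Lambda e\simeq kQ_G$, and \eqref{eq:formula} computes the same
coefficients as the formula of \cite{LM}. In the modular case some arrows
of $Q_G$ may be redundant as generators. A minimal presentation is as
follows.

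\begin{thm}\label{thm:minimal}
Assume that the action is graded and that $k$ is a splitting field for all
the $G_i$. Then $e\Lambda e\simeq k\Delta/\mathfrak r$, where $\Delta$ is a
quiver with the same vertices as $Q_G$ and $\mathfrak r$ lies in the square
of the arrow ideal. From $(i,U)$ to $(j,V)$, the number of arrows of
$\Delta$ is
\[
\delta_{i,j}\dim\Ext^1_{kG_i}(V,U)+\dim\Hom_{kG_i}(M(i,j;V),U),
\]
and the least number of relations needed to generate $\mathfrak r$ is
\[
\delta_{i,j}\dim\Ext^2_{kG_i}(V,U)+\dim\Ext^1_{kG_i}(M(i,j;V),U).
\]
\end{thm}

\subsection{Actions which are not graded}\label{sub:nongraded}

If $J$ is $G$-stable, then $G$ has a graded action on
$\gr kQ=\bigoplus_nJ^n/J^{n+1}\simeq kQ$. The data $e$, $B$ and $Q_G$ then
refer to that action.

\begin{thm}\label{thm:filtered}
Let $k$ and $G$ be arbitrary, and assume that $J$ is $G$-stable. Then $S*G$
lifts to a subalgebra of $\Lambda$, and the arrows of $Q_G$ lift to
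$e\Lambda e$, in such a way that every element of the $J$-adic completion
$e\widehat\Lambda e$ is uniquely a series $\sum_\gamma\gamma\,b_\gamma$
with $b_\gamma\in e_{t(\gamma)}B$. The coefficients are obtained, one
length at a time, by applying \eqref{eq:formula} to leading terms.

If $Q$ is acyclic, this applies to every action, and
$\widehat\Lambda=\Lambda$.
\end{thm}

Say that $Q$ \emph{has disjoint cycles} if each of its strongly connected
components is either a vertex without loops or a single oriented cycle.
The next result involves no completion and no assumption on the action.

\begin{thm}\label{thm:cycles}
Assume \textup{(H1)} and \textup{(H2)}, and that $Q$ has disjoint cycles.
For every action of $G$ on $kQ$, there is a graded action of $G$ on $kQ$
with an isomorphic skew group algebra. In particular, $\Lambda$ is Morita
equivalent to the path algebra of Demonet's quiver of that graded action.
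\end{thm}

The last theorem shows that this cannot be proved by linearising. It uses
the substitution $\sigma$ given by $\sigma(x)=-x$, $\sigma(y)=y$ and
\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma(u)&=uy+\tfrac12(1+x)\,u\,(y-y^3)+2v-\tfrac12(1-x^2)\,v\,y^2,\\
\sigma(v)&=\tfrac12\,u\,(1-y^2)^2-vy-\tfrac12(1-x)\,v\,(y-y^3),
\end{aligned}
\end{equation}
and the substitution $\tau\colon(x,y,u,v)\mapsto(x,-y,-u,v)$.

\begin{thm}\label{thm:counter}
Let $k$ be a field of characteristic different from $2$.
\begin{enumerate}
\item The substitutions $\sigma$ and $\tau$ generate a dihedral group of
order $8$ of automorphisms of the free algebra $k\langle x,y,u,v\rangle$.
This action is not linearisable, even after adjoining finitely many free
variables fixed by the group.
\item Let $Q$ have vertices $0,1,2$, a loop $x$ at $0$, and arrows
\[
u\colon0\to1,\quad v\colon0\to2,\quad y_1\colon1\to2,\quad y_2\colon2\to1.
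\]
Put $y=y_1+y_2$. Then $\sigma$, extended so as to fix $e_0$ and to exchange
$e_1$ and $e_2$, is an involution of $kQ$ which is not linearisable.
\item Assume that $-1$ is not a square in $k$. Let $Q$ have two vertices, a
loop at each, and two arrows from the first to the second. The cyclic group
of order $4$ has an action on $kQ$ such that $\Lambda$ is not Morita
equivalent to any tensor algebra $T_\Sigma(L)$ with $\Sigma$ semi-simple
and $\Sigma$, $L$ finite dimensional.
\end{enumerate}
\end{thm}

\begin{rem}
By (3), Theorem~\ref{thm:cycles} fails over $\mathbb R$. It also fails
without (H2). Indeed, in characteristic $p$, the only graded action of
$\mathbb Z/p\mathbb Z$ on $k[x]$ is trivial and has a commutative skew
group algebra, whereas the action by $x\mapsto x+1$ does not.

Two questions are left open: whether Theorem~\ref{thm:cycles} holds when
cycles of $Q$ meet, and whether a finite cyclic group can act
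non-linearisably on a free algebra under (H1) and (H2).
\end{rem}

\section{Practical aspects}

The action is graded throughout this section.

\subsection{How to compute a coefficient?}

The elements $\alpha^\vee$ are found once and for all by solving the linear
system of Proposition~\ref{prop:dual}. After that, there is no need to
expand $\gamma^\vee$. For an arrow $\alpha\colon\lambda\to\mu$ of $Q_G$ and
an arrow $a$ of $Q$, consider the $k$-linear map
\[
T(\alpha,a)\colon e_\lambda\Lambda_0e_{s(a)}\to e_\mu\Lambda_0e_{t(a)},
\qquad b\mapsto\langle\alpha^\vee,ba\rangle .
\]
By Lemma~\ref{lem:contract} below, the coefficient of
$\gamma=\alpha_1\cdots\alpha_n$ in $e\,a_1\cdots a_n\,g\,e$ is
\[
\bigl(T(\alpha_n,a_n)\circ\cdots\circ T(\alpha_1,a_1)\bigr)
(e_{s(\gamma)}e_{s(a_1)})\cdot g\,e .
\]
This takes $n$ products of a matrix by a vector, in dimension at most
$\max_i|G_i|$.

Quotients are handled in the same way. Let $W\subset kQ$ be a $G$-stable
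$S$-subbimodule, for instance the one generated by the cyclic derivatives
of an invariant potential. Since $\Lambda_0e\Lambda_0=\Lambda_0$, the
algebra $(kQ/(W))*G$ is Morita equivalent to the quotient of $e\Lambda e$
by the ideal generated by $e(W*G)e$. Formula \eqref{eq:formula} expresses
these relations in terms of $Q_G$.

\subsection{An example}

This is the running example of \cite{LM}, taken in characteristic $2$. The
quiver has vertices $\bullet,0,1$ and one arrow $x_{ij}\colon i\to j$ for
all $i,j$. The group $\{1,g\}$ exchanges $0$ and $1$ and permutes the
arrows accordingly.

Then $e=e_\bullet+e_0$ and $B=k[\nu]/(\nu^2)\times k$, where
$\nu=e_\bullet(1+g)$. The arrows of $Q_G$ may be taken to be
\[
a=x_{\bullet\bullet},\quad b=x_{\bullet0},\quad
b'=x_{\bullet0}+x_{\bullet1}g,\quad c=x_{0\bullet},\quad d=x_{00},\quad
d'=x_{01}g .
\]
One finds $b^\vee=x_{\bullet0}^*+gx_{\bullet1}^*$, $d'^\vee=gx_{01}^*$ and
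$c^\vee=x_{0\bullet}^*$. Formula \eqref{eq:formula} gives
\[
x_{\bullet0}x_{01}x_{1\bullet}=b\,d'c\,(e_\bullet+\nu).
\]
Since $b'=\nu b$, the quiver $\Delta$ has arrows $\nu,a,b,c,d,d'$. Its
relations are $\nu^2=0$ and $\nu a=a\nu$.

\section{Details on projective bimodules}

\subsection{Bimodules over cycles}

The next lemma is a graded version of Seshadri's theorem \cite{Se}, and the
proof is adapted from his. Over $\mathbb C$ it is a special case of
\cite{MMP}.

\begin{lem}\label{lem:seshadri}
Let $C$ and $C'$ be disjoint unions of oriented cycles and isolated
vertices. Over any field $k$, every finitely generated projective
$kC$-$kC'$-bimodule is a direct sum of bimodules of the shape
$kCe_i\otimes_ke_jkC'$.
\end{lem}

\begin{proof}
One may assume that $C$ and $C'$ are connected. Suppose first that they are
cycles, of lengths $n$ and $m$. Let $x$ and $y$ be the sums of their
respective arrows. A bimodule is then the same thing as a
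$(\mathbb Z/n\times\mathbb Z/m)$-graded $k[x,y]$-module, and the claim is
that a finitely generated graded projective module $P$ has a homogeneous
basis.

Call a commutative $\mathbb Z/n$-graded ring $\kappa$ a graded field if its
non-zero homogeneous elements are invertible. The leading coefficient of a
non-zero homogeneous element of $\kappa[y]$ is then invertible. So Euclid's
algorithm applies to homogeneous elements, with two consequences.
\begin{enumerate}
\item[(a)] A graded submodule of a finitely generated graded free
$\kappa[y]$-module is graded free.
\item[(b)] Homogeneous elementary changes of basis turn any homogeneous
vector into a multiple of one basis vector.
\end{enumerate}
Taking $\kappa=k$ in (a) settles the cases where $C$ or $C'$ is a vertex.

Apply (a) to the localisation $\kappa$ of $k[x]$ at its non-zero
homogeneous elements. This gives a graded free submodule $F\subset P$ such
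that $P/F$ is killed by a non-zero homogeneous element of $k[x]$. Choose
$F$ maximal with this property, and suppose that $F\neq P$.

Up to a scalar, a non-zero homogeneous element of $k[x]$ is a product of
factors $\pi$, each equal to $x$ or to $h(x^n)$ with $h$ irreducible and
$h(0)\ne0$. Each quotient $\kappa=k[x]/(\pi)$ is a graded field. For some
such $\pi$, there is a homogeneous $w\in F\cap\pi P$ with $w\notin\pi F$.
Elementary changes of basis lift from $\kappa[y]$ to $k[x,y]$. So, by (b),
$F$ has a homogeneous basis $f_1,\dots,f_r$ such that $w\equiv cf_1$ modulo
$\pi F$, where $c$ is homogeneous and non-zero in $\kappa[y]$.

Now $c$ is not a zero divisor on the projective $\kappa[y]$-module
$P/\pi P$. Hence $f_1\in\pi P$. Replacing $f_1$ by $\pi^{-1}f_1$ enlarges
$F$, a contradiction.
\end{proof}

\subsection{An equivariant module on the plane}\label{sub:P}

Assume that $\operatorname{char}k\ne2$. Put $R=k[x,y]$ and $q=1-y^2$. For
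$p=(p_1,p_2)\in R^2$, define
\[
\sigma p=\bigl(p_2(-x,y),\,p_1(-x,y)\bigr),\qquad
\tau p=\bigl(p_1(x,-y),\,-p_2(x,-y)\bigr).
\]
Then $\sigma^2=\tau^2=1$ and $\sigma\tau=-\tau\sigma$. So these semilinear
maps generate a dihedral group of order $8$. Its central element
$(\sigma\tau)^2$ acts trivially on $R$ and by $-1$ on $R^2$.

Let $P\subset R^2$ be the $R$-submodule spanned by
\[
u=\bigl(y(1-x),\ 2-y^2(1-x)\bigr),\qquad v=(q,\,-yq).
\]
Since $\det(u,v)=-2q$, these vectors form a basis of $P$, and
$qR^2\subset P$. One has $\tau u=-u$ and $\tau v=v$, and
\begin{align*}
\sigma u&=\bigl(2-y^2(1+x),\ y(1+x)\bigr)
=\bigl(y+\tfrac12(1+x)yq\bigr)u+\bigl(2-\tfrac12(1-x^2)y^2\bigr)v,\\
\sigma v&=(-yq,\ q)=\tfrac12q^2u-\bigl(y+\tfrac12(1-x)yq\bigr)v.
\end{align*}
Thus $P$ is stable under the group. If $x$ is written on the left and $y$
on the right, then $\sigma$ acts on $P$ by \eqref{eq:sigma}.

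\begin{lem}\label{lem:P}
The module $P$ has no basis of the shape $(\sigma w,w)$ with $\tau w=-w$.
\end{lem}

\begin{proof}
Let $E\subset M_2(R)$ be the algebra of the matrices commuting with
$\sigma$ and $\tau$. Put
$Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The elements
$x^iy^jZ^aX^b$, with $a,b\in\{0,1\}$, form a basis of $M_2(R)$. Conjugation
by $\sigma$ and by $\tau$ multiplies them by $(-1)^{i+a}$ and by
$(-1)^{j+b}$, respectively. Hence $E$ has basis $(\xi^i\eta^j)$, where
$\xi=xZ$ and $\eta=yX$ satisfy $\xi\eta=-\eta\xi$. In particular, $E$ is a
domain graded by the degree in $x$.

Suppose that $(\sigma w,w)$ is a basis as in the statement. The matrix
$\Theta$ with these columns lies in $E$, is injective and has image $P$.
Since $qR^2\subset P$, one has $q=\Theta\Theta'$ for a matrix $\Theta'$,
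which lies in $E$ by injectivity of $\Theta$. Comparing degrees shows that
$\Theta$ does not involve $x$.

On the other hand, $u$ and $v$, and hence all $p\in P$, satisfy
\[
(1+x)\,p_1\equiv y(1-x)\,p_2\pmod q .
\]
If $p$ does not involve $x$, this gives $p_1\equiv yp_2\equiv-p_1$, and so
$p\in qR^2$. Applying this to the columns of $\Theta$ yields
$P\subset qR^2$. This is false, because $u\notin qR^2$.
\end{proof}

The module $P$ was obtained from the unimodular row $(1+\xi,\,1+\eta)$ over
$E$, in the manner of \cite{OS,St}.

\section{Proof of the main results}

\subsection{Graded actions}

\begin{lem}\label{lem:contract}
There is a structure of left $\Lambda^\vee$-module on $\Lambda$ in which
$\Lambda_0$ acts by left multiplication and, for all arrows $a,a'$ of $Q$
and all $\theta\in\Lambda$,
\[
a^*\cdot\Lambda_0=0,\qquad
a^*\cdot(a'\theta)=\delta_{a,a'}\,e_{t(a)}\theta .
\]
If $\varphi\in\Lambda^\vee_n$, $\theta\in\Lambda_n$ and
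$\theta'\in\Lambda$, then
$\varphi\cdot(\theta\theta')=\langle\varphi,\theta\rangle\,\theta'$.
\end{lem}

\begin{proof}
For $f\in M^*$ and $m\in M$, put $f[m]=\sum_jf(me_j)e_j\in S$. Since
$\bigoplus_{n\geqslant1}\Lambda_n=M\otimes_S\Lambda$, one may define
$f\cdot(m\theta)=f[m]\theta$ and $f\cdot\Lambda_0=0$. This makes $\Lambda$
a $T_S(M^*)$-module. The identity ${}^g(f[m])=({}^gf)[{}^gm]$ gives
$g(f\cdot\theta)={}^gf\cdot(g\theta)$. So the action extends to
$\Lambda^\vee$. The last assertion is immediate for $\varphi=gp^*$ and
$\theta=p'h$.
\end{proof}

\begin{lem}\label{lem:basis}
The map $\bigoplus_\alpha e_{t(\alpha)}\Lambda_0\to e\Lambda_1$ given by
$(b_\alpha)\mapsto\sum_\alpha\alpha b_\alpha$, where $\alpha$ runs through
the arrows of $Q_G$, is bijective.
\end{lem}

\begin{proof}
One has $\Lambda_1=\bigoplus_aa\Lambda_0$, where $a$ runs through the
arrows of $Q$ and $a\Lambda_0\simeq e_{t(a)}\Lambda_0$. So both sides are
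finitely generated projective right modules over the finite dimensional
algebra $\Lambda_0$. By Nakayama's lemma, it suffices to check bijectivity
after applying $-\otimes_{\Lambda_0}L_\mu$ for each $\mu$. Since
$e_\mu L_\mu=D_\mu$ and $e_{\mu'}L_\mu=0$ for $\mu'\neq\mu$, this is the
condition imposed in Definition~\ref{def:QG}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
By \eqref{eq:pairing}, the pairing identifies
$\Lambda_1^\vee=\bigoplus_a\Lambda_0a^*$ with the dual of the right
$\Lambda_0$-module $\Lambda_1=\bigoplus_aa\Lambda_0$. By
Lemma~\ref{lem:contract}, this is an identification of
$\Lambda_0$-bimodules. So $\Lambda_1^\vee e$ is the dual of $e\Lambda_1$,
and $\alpha^\vee$ must be the coordinate form $(b_\beta)\mapsto b_\alpha$
given by Lemma~\ref{lem:basis}. This form takes its values in
$e_{t(\alpha)}\Lambda_0$ and vanishes on $(1-e_{s(\alpha)})\Lambda_1$.
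\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
(1) Lemma~\ref{lem:basis} gives, for $n\geqslant1$,
\[
e\Lambda_n=e\Lambda_1\otimes_{\Lambda_0}\Lambda_{n-1}
=\bigoplus_\alpha\alpha\,e_{t(\alpha)}\Lambda_{n-1}.
\]
By induction, $e\Lambda_ne$ is the sum of the spaces $\gamma B$ over the
paths $\gamma$ of length $n$. Let $\gamma$ and $\gamma'$ be two such paths,
and let $b\in e_{t(\gamma')}B$. Applying Lemma~\ref{lem:contract} one arrow
at a time gives
$\langle\gamma^\vee,\gamma'b\rangle=\delta_{\gamma,\gamma'}\,b$. Elements
of different degrees pair to zero. This proves both uniqueness and
\eqref{eq:formula}.

(2) The relations hold in $e\Lambda e$ by (1). In the algebra which they
define, they allow one to move all the elements of $B$ to the right. So
each element of that algebra is a sum $\sum\gamma b_\gamma$ with
$b_\gamma\in e_{t(\gamma)}B$. By (1), the map from that algebra to
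$e\Lambda e$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Put $N=e\Lambda_1e$. Since $\Lambda_0e\Lambda_0=\Lambda_0$, one has
$e\Lambda e=T_B(N)$. By Lemma~\ref{lem:basis}, $N$ is projective as a right
$B$-module. For $\mu=(j,V)$, the left $B$-module $X_\mu=(N/N\rad B)e_\mu$
corresponds under Morita equivalence to $\bigoplus_iM(i,j;V)$.

Let $P_\mu\to X_\mu$ be a projective cover, with kernel $K_\mu$. Lift it to
a map $P_\mu\to Ne_\mu$. The resulting morphism of bimodules
\[
F=\bigoplus_\mu P_\mu\otimes_ke_\mu B\longrightarrow N
\]
is surjective by Nakayama's lemma. It splits as a map of right modules, so
its kernel $\Omega$ satisfies $\Omega/\Omega\rad B=\bigoplus_\mu K_\mu$.
Also $\Omega\subset(\rad B)F+F\rad B$, because $K_\mu\subset\rad P_\mu$.
Therefore, for $\lambda=(i,U)$, the tops of the bimodules $F$ and $\Omega$
have $(\lambda,\mu)$-components of respective dimensions
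\[
\dim\Hom_{kG_i}(M(i,j;V),U)\quad\text{and}\quad
\dim\Ext^1_{kG_i}(M(i,j;V),U).
\]

Start from a minimal presentation of $B$. Its arrows and relations are
counted by $\Ext^1$ and $\Ext^2$ between simple $kG_i$-modules. Add one new
arrow for each element of a basis of the top of $F$, and one new relation
for each element of a basis of the top of $\Omega$. Since
$T_B(N)=T_B(F)/(\Omega)$, this is a presentation with the stated numbers of
arrows and relations.

It remains to see that no fewer relations suffice. Let $\mathfrak m$ be the
arrow ideal of $k\Delta$, and grade
$\mathfrak r/(\mathfrak m\mathfrak r+\mathfrak r\mathfrak m)$ by the number
of new arrows. In degree $0$ it is the corresponding space for $B$. In
degree $1$ it maps onto the top of $\Omega$. So the chosen relations are
linearly independent in it.
\end{proof}

\subsection{Actions which preserve the arrow ideal}

The following result of Bergman \cite{Be} is used below: for any finite
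quiver $Q$, every finitely generated projective right $kQ$-module is a
direct sum of modules $e_ikQ$.

\begin{lem}\label{lem:vertices}
Assume that $J$ is $G$-stable. There are units $u_g\in1+J$ such that
$g\mapsto\hat g=u_gg$ is a group homomorphism $G\to\Lambda^\times$ and
conjugation by $\hat g$ permutes the $e_i$. Thus $\Lambda$ is also the skew
group algebra of an action which permutes the vertices and induces the same
action on $\gr kQ$.
\end{lem}

\begin{proof}
The action on $kQ/J=S$ gives an action on the vertices, with
${}^ge_i\equiv e_{g\cdot i}$ modulo $J$. By Bergman's result,
${}^ge_i\,kQ\simeq e_{g\cdot i}\,kQ$. The direct sum of these isomorphisms
is left multiplication by a unit $u_g$, and
$u_g\,{}^ge_i\,u_g^{-1}=e_{g\cdot i}$ for all $i$. After multiplying $u_g$
on the left by a unit of $S$, one has $u_g\in1+J$.

The element $c=\hat g\,\hat h\,\widehat{gh}{}^{-1}$ is a unit of $kQ$ which
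lies in $1+J$ and commutes with $S$. So it is a sum of units of the algebras
$e_i\,kQ\,e_i$. These are $\mathbb N$-graded domains with $k$ in degree
zero, and their units are scalars. Hence $c=1$. Finally,
$\Lambda=\bigoplus_gkQ\,\hat g$, and conjugation by $u_g$ is trivial on
$\gr kQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtered}]
The subalgebra $\bigoplus_gS\hat g$ lifts $S*G$. Filter $\Lambda$ by the
ideals $J^n*G$. The associated graded algebra is $(\gr kQ)*G$. Lift each
arrow $\lambda\to\mu$ of $Q_G$ to $e_\lambda(J*G)e_\mu$. By
Theorem~\ref{thm:formula}, each element of $e(J^n*G)e$ is congruent, modulo
$e(J^{n+1}*G)e$, to a unique sum $\sum\gamma b_\gamma$ over the paths of
length $n$, with coefficients given by \eqref{eq:formula}. Subtract this
sum and iterate.

If $Q$ is acyclic, then $J$ is the radical of $kQ$. It is therefore stable
and nilpotent.
\end{proof}

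\subsection{Quivers with disjoint cycles}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $C$ be the subquiver consisting of all the vertices and of the arrows
which lie on cycles. Let $M'$ be the span of the other arrows, and $I$ the
ideal which they generate. Then $I$ is nilpotent and $A=kQ/I=kC$ is
semiprime. So $I$ is the largest nilpotent ideal, and it is $G$-stable.
Moreover
\begin{equation}\label{eq:grI}
I/I^2=A\otimes_SM'\otimes_SA,\qquad\bigoplus_nI^n/I^{n+1}=T_A(I/I^2).
\end{equation}
Put $\mathfrak I=I*G$, $\bar\Lambda=\Lambda/\mathfrak I=A*G$ and
$N=\mathfrak I/\mathfrak I^2$.

\emph{Step 1: one may assume that $J$ is stable.} The group permutes the
algebra homomorphisms $kQ\to k$, all of which factor through $A$. There is
one of them for each vertex without a loop, and an affine line of them for
each loop. The stabiliser of such a line acts on it by affine maps, so it
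has a fixed point, by averaging. Hence one can choose a point on each line
in a $G$-equivariant way. After subtracting from each loop a scalar multiple
of its vertex, the chosen points are the origins. Then $J$ is the
intersection of the kernels of a $G$-stable set of homomorphisms.

\emph{Step 2: the structure of $\bar\Lambda$.} Let $J_A=J/I$. Apply
Lemma~\ref{lem:vertices} to $A$. It gives an action on $A$ which permutes
the vertices, preserves $J_A$ and has skew group algebra $\bar\Lambda$.

This action is graded. Indeed, if $a\colon i\to j$ is an arrow of $C$, then
$e_iJ_A=aA\simeq e_jA$. So ${}^ga$ generates $e_{g\cdot i}J_A=a'A$, where
$a'$ is the arrow of $C$ with source $g\cdot i$. It follows that
$t(a')=g\cdot j$ and that ${}^ga=a'c$ for a unit $c$ of
$e_{g\cdot j}Ae_{g\cdot j}$. This is a polynomial ring in one variable, so
$c$ is a scalar.

Therefore $\bar\Lambda=T_\Sigma(L)$, where $\Sigma\simeq S*G$ is split
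semi-simple and $L$ generates the ideal $J_A*G$. By
Theorem~\ref{thm:formula}, $e\bar\Lambda e\simeq kC_G$. Each vertex on a
cycle of $C$ is the source of exactly one arrow and the target of exactly
one arrow. So tensoring with the span of the arrows of $C$ is an
autoequivalence of the category of $\Sigma$-modules supported on the cycles,
with inverse given by the dual space. It permutes the simple modules in that
category and kills the other simple $\Sigma$-modules. Hence $C_G$ is a
disjoint union of oriented cycles and isolated vertices.

\emph{Step 3: the structure of $N$.} By \eqref{eq:grI}, $N=(I/I^2)*G$ is
finitely generated and projective as an $A$-bimodule. The enveloping algebra
of $\bar\Lambda$ is a skew group algebra of $G\times G^{\mathrm{op}}$ over
that of $A$. By (H2) and Maschke's argument, $N$ is projective as a
$\bar\Lambda$-bimodule. By Step~2 and Lemma~\ref{lem:seshadri}, it is a
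direct sum of bimodules $\bar\Lambda e_\lambda\otimes_ke_\mu\bar\Lambda$.
Thus
\[
N=\bar\Lambda\otimes_\Sigma Y\otimes_\Sigma\bar\Lambda
\]
for a finite dimensional $\Sigma$-subbimodule $Y$ of $N$.

\emph{Step 4: lifting.} Since $\Sigma$ is separable and $\mathfrak I$ is
nilpotent, $\Sigma$ lifts to a subalgebra of $\Lambda$. All
$\Sigma$-bimodules are projective, so $L$ lifts to $\Lambda$ and $Y$ lifts
to $\mathfrak I$. This defines an algebra homomorphism
\[
\psi\colon T_{\bar\Lambda}(N)=T_\Sigma(L\oplus Y)\longrightarrow\Lambda .
\]
Filter the two sides by the powers of $(Y)$ and of $\mathfrak I$. The
associated graded map is the natural map
$T_{\bar\Lambda}(N)\to\bigoplus_n\mathfrak I^n/\mathfrak I^{n+1}$, which is
bijective by \eqref{eq:grI}. Both filtrations are finite, so $\psi$ is an
isomorphism.

The image under $\psi$ of the ideal generated by $L\oplus Y$ contains
$\mathfrak I$, and it reduces to $J_A*G$ modulo $\mathfrak I$. So it equals
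$J*G$. A tensor algebra is isomorphic to its associated graded algebra for
the powers of the ideal of positive degree elements. Hence
\[
\Lambda\simeq\bigoplus_n(J*G)^n/(J*G)^{n+1}=(\gr kQ)*G.\qedhere
\]
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Identify the subspace $k[x]\,u\,k[y]\oplus k[x]\,v\,k[y]$ of the free
algebra with the module $P$ of Subsection~\ref{sub:P}. The endomorphisms
$\sigma$ and $\tau$ restrict on it to the maps defined there. So the
dihedral relations hold on the generators $x,y,u,v$. The element
$z=(\sigma\tau)^2$ fixes $x$ and $y$ and changes the signs of $u$ and $v$.

Adjoin fixed variables $t_1,\dots,t_r$, with $r\geqslant0$, and suppose that
the action is linearisable. The abelianisation $k[x,y,u,v,t_1,\dots,t_r]$ is
then the symmetric algebra of a stable subspace $W$. Write
$W=W^+\oplus W^-$ according to the eigenvalues of $z$. Let $\mathfrak a$ be
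the ideal generated by all the elements $f$ such that ${}^zf=-f$. Then
$\mathfrak a=(u,v)=(W^-)$. Hence
\[
\mathfrak a/\mathfrak a^2=P\otimes_kk[t_1,\dots,t_r]
\]
is freely generated over $R[t_1,\dots,t_r]$ by any basis of $W^-$. In
particular, $\dim W^-=2$. Since $\sigma$ and $\tau$ anticommute on $W^-$,
this space has a basis $(\sigma w,w)$ with $\tau w=-w$. Setting all the
$t_i$ equal to $0$ contradicts Lemma~\ref{lem:P}.

(2) Let $A$ be the path algebra of the cycle on the vertices $1$ and $2$.
The ideal generated by $u$ and $v$ is
$k[x]\,u\,k[y]\oplus k[x]\,v\,k[y]=P$, and
\[
kQ=\begin{pmatrix}k[x]&P\\0&A\end{pmatrix}.
\]
Right multiplication by $e_2-e_1$ on $P$ is the map $\tau$. Since
$\sigma\tau=-\tau\sigma$ on $P$, the involution $\sigma$ of $P$ is
compatible with the involution of $A$ which fixes $y$ and exchanges $e_1$
and $e_2$. So $\sigma$ is an involution of $kQ$.

Suppose that $\sigma$ stabilises the images of $S$ and $M$ under some
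automorphism of $kQ$. Denote images under that automorphism by primes. The
ideal $P$ is the largest nilpotent ideal, and the two factors of
$kQ/P=k[x]\times A$ are not isomorphic. Hence $P=k[x]u'A\oplus k[x]v'A$, and
the classes $\bar e_1',\bar e_2'$ of $e_1',e_2'$ modulo $P$ lie in $A$. By
Bergman's result and the symmetry of $Q$, one may assume that
$\bar e_i'A\simeq e_iA$ for $i=1,2$. Then $\bar e_1'=c^{-1}e_1c$ for a unit
$c$ of $A$.

The involution $\sigma$ exchanges the isomorphism classes of $e_1A$ and
$e_2A$. So it exchanges $e_1'$ and $e_2'$, and $\sigma(u')$ is a non-zero
multiple of $v'$. Put $w=u'c^{-1}\in P$. Then $we_1=w$, that is,
$\tau w=-w$. Moreover $u'A=wA=w\,k[y]$, and applying $\sigma$ gives
$v'A=\sigma(w)\,k[y]$. So $(\sigma w,w)$ generates the free $R$-module $P$
of rank two, and is a basis of it. This contradicts Lemma~\ref{lem:P}.

(3) Let $K=k(\mathbf i)$, where $\mathbf i^2=-1$. Let $E'$ be the domain
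generated over $K$ by a central variable $x$ and a variable $y$ such that
$y\mathbf i=-\mathbf iy$. Consider the right ideal
\[
P'=\{p\in E'\mid(1-y)p\in(x-\mathbf i)E'\}.
\]
If an element $m$ of a right $E'$-module satisfies $my=m$ and
$m\mathbf i=mx$, then
\[
m\mathbf i=my\mathbf i=-m\mathbf iy=-mxy=-mx=-m\mathbf i,
\]
so $m=0$. Hence $(1-y)E'+(x-\mathbf i)E'=E'$, and
$P'\oplus E'\simeq E'^{\,2}$.

The right ideal $P'$ is not principal. Indeed, it contains $1+x^2$ and
$(1+y)(x-\mathbf i)$. A generator $d$ would divide $1+x^2$, so it would lie
in $K[x]$. Since $(1-y)d=d-\bar dy$, where the bar denotes conjugation,
$x-\mathbf i$ would divide both $d$ and $\bar d$. Then $1+x^2$ would divide
$d$, and hence $(1+y)(x-\mathbf i)$. This is impossible for reasons of
degree in $x$.

As a right $k[x,y]$-module, $P'$ is projective of rank two. It is free by
Lemma~\ref{lem:seshadri}. So the triangular matrix algebra
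$\left(\begin{smallmatrix}k[x]&P'\\0&k[y]\end{smallmatrix}\right)$ is $kQ$.
Let a generator $g$ of the group act by
\[
x\mapsto x,\qquad y\mapsto-y,\qquad p\mapsto p\,\mathbf i^{-1}\quad(p\in P').
\]
The largest nilpotent ideal of $\Lambda$ is $\mathfrak I=P'*G$, and
$\mathfrak I^2=0$. The idempotent $f=\frac14(1+g+g^2+g^3)$ at the first
vertex defines a block $k[x]$ of $\Lambda/\mathfrak I$. The map
$p\mapsto fp$ identifies the bimodule $f\mathfrak I$ with $P'$, where
$k[y]*G$ acts on the right through $A'=E'/xE'$, by $g\mapsto\mathbf i$.

Suppose that $\Lambda$ is Morita equivalent to $T=T_\Sigma(L)$. One may
assume that $\Sigma$ is a product of division algebras. Write
$L=L'\oplus L''$, where $L'$ is the sum of the components of $L$ which lie
within a strongly connected component of the underlying quiver. Then
$\bar T=T_\Sigma(L')$ is a product of prime rings. So $L''$ generates the
largest nilpotent ideal $\mathfrak I_T$ of $T$, and
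\[
\mathfrak I_T/\mathfrak I_T^2=\bar T\otimes_\Sigma L''\otimes_\Sigma\bar T.
\]
The Morita equivalence matches the blocks of $\bar T$ with those of
$\Lambda/\mathfrak I$, and this bimodule with $\mathfrak I$.

Let $T_1$ be the block which corresponds to $k[x]$. All its finitely
generated projective modules are direct sums of copies of a single one.
Reducing modulo the elements of positive degree shows that $T_1$ has only
one vertex and that this single module is $T_1$ itself. So $T_1\simeq k[x]$,
and its degree zero part, being a division algebra, is $k$. The part of
$\mathfrak I_T/\mathfrak I_T^2$ on which $T_1$ acts on the left is therefore
of the shape $k[x]\otimes_kX$, for a right $\bar T$-module $X$.

It follows that $P'\simeq k[x]\otimes_k(P'/xP')$ as a module over
$E'=k[x]\otimes_kA'$. Now $A'$ is a principal ideal domain and
$P'/xP'\oplus A'\simeq A'^{\,2}$. So $P'/xP'\simeq A'$ and $P'\simeq E'$.
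This is a contradiction, since $P'$ is not principal.
\end{proof}

\end{document}
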